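\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}

\title{One-ended spanning trees of small degree in unimodular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every amenable one-ended transitive graph is shown to have a factor of iid spanning tree with one end and maximum degree 3. This comes from a theorem on unimodular random graphs of bounded degree that are not two-ended. If at least $k$ edges leave every finite set, then there is a factor of iid spanning forest of one-ended trees in which a vertex of degree $d$ keeps at most $\lceil (d-1)/k\rceil+2$ of its edges. In the amenable case the forest is a single tree. One-ended spanning trees and forests were constructed in \cite{T} and \cite{CGMT}, without bounds on their degrees.
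\end{abstract}

\vspace{0.3in}

Tim\'ar \cite{T} proved that an amenable one-ended unimodular random graph has a one-ended spanning tree that is a factor of iid (fiid). By the Mass Transport Principle (MTP) such a tree cannot be a ray, so it has vertices of degree at least 3. We show that the tree can be chosen with small degrees, and that in a transitive graph degree 3 is enough. Without amenability the same bounds hold for a spanning forest. All graphs are simple and locally finite, and unimodular random graphs are infinite, connected and of finite expected degree. For the definitions of unimodularity and amenability we refer to \cite{AL}.

\begin{theorem}\label{main}
Let $G$ be a unimodular random graph of bounded degree that almost surely does not have two ends. Suppose that at least $k\geq 1$ edges leave every finite nonempty set of vertices. Then $G$ has a fiid spanning forest $T$, all of whose trees are one-ended, such that
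$$\deg_T(v)\leq \Bigl\lceil \frac{\deg_G(v)-1}{k}\Bigr\rceil+2\qquad\text{for every vertex } v.$$
If $G$ is amenable, then $T$ can be chosen to be a spanning tree.
\end{theorem}

The bound cannot be lowered in general. Let $k\geq 3$ and $d=mk+r$, where $m\geq 0$ and $k\leq r<2k$. Take the Cartesian product of the hexagonal lattice with $K_{r-2}$, and glue $m$ copies of $K_{k+1}$ to each of its vertices. The resulting graph has maximum degree $d$ and satisfies the hypotheses. An invariant spanning forest with one-ended trees has three edges of the product at some vertex, and the degree of this vertex is at least $m+3=\lfloor d/k\rfloor+2$. This equals our bound when $d\equiv 0$ or $1 \pmod k$, and is one less otherwise.

Invariant spanning trees with at most two ends characterize amenability, by Theorem 5.3 of \cite{BLPS} and Theorem 8.9 of \cite{AL}. Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT} obtained one-ended trees independently of \cite{T}, and proved that having two ends is the only obstruction to a one-ended spanning forest. The result on trees was extended beyond the measure preserving setting in \cite{BPZ} and \cite{BGJT}. These papers do not control the degrees; on the other hand, our proof does use unimodularity. For finite $k$-edge-connected graphs, Hasanvand \cite{H} proved the bound $\lceil(\deg_G(v)-2)/k\rceil+2$; see also \cite{CS}. That a finite connected transitive graph has a spanning tree of maximum degree at most 3 follows from Win's theorem \cite{W}, as noted in \cite{G} in answer to a question of Benjamini. For infinite graphs we get the following.

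\begin{corollary}\label{transitive}
An infinite connected unimodular transitive graph has an invariant one-ended spanning tree of maximum degree 3 if and only if it is amenable and one-ended. It has an invariant spanning forest of maximum degree 3 with one-ended trees if and only if it is not two-ended. In both cases the subgraph can be taken to be a fiid.
\end{corollary}

With no assumption on edge-connectivity, we come within 2 of the smallest maximum degree of any spanning tree.

\begin{theorem}\label{plustwo}
Let $G$ be an amenable one-ended unimodular random graph. Suppose that almost surely $G$ has some spanning tree of maximum degree at most $\Delta$ (no invariance or measurability is required of it). Then $G$ has a fiid one-ended spanning tree of maximum degree at most $\Delta+2$.
\end{theorem}

Here $\Delta+2$ cannot be replaced by $\Delta$, as is shown by $\Z^2$ with $\Delta-2$ leaves attached to each vertex. We have not been able to decide whether $\Delta+1$ is always enough.

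The local moves that we use, and the count of components that shows them to be available, come from the finite algorithm of F\"urer and Raghavachari \cite{FR}. In an infinite graph two new problems arise: the moves have to converge, and the limit has to be connected and one-ended. For convergence we show that a small set of faults can be repaired at a small total cost, as Lyons and Nazarov \cite{LN} did for matchings. Our repairs branch, so a bound on their depth is not sufficient. Instead we bound a moment of their size of order larger than 1 (Lemma \ref{moment}). The repairs never destroy a biinfinite path, and this lets us control the ends by a Baire category argument.

\medskip

We work with a {\it graphing}, that is, a locally finite Borel graph $G$ on a standard probability space $(X,\mu)$ that satisfies the MTP. Its components are assumed to be infinite, and its expected degree finite. A unimodular random graph with iid labels gives a graphing, in which adjacency means moving the root to a neighbor. The Borel subgraphs of this graphing are the fiid subgraphs, and amenability of the random graph is hyperfiniteness of the graphing. All sets and finite choices below are Borel, and invariant null sets are discarded without mention. For a set $E$ of edges let $\nu(E)=\frac12\int\deg_E\,d\mu$. A spanning subgraph is called {\it connected} if it has the same components as $G$. We use the following known facts.
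\begin{enumerate}
\item[(A)] A spanning forest $F$ without finite trees has $\nu(F)=1$ if and only if each of its trees has one or two ends (Theorem 6.2 of \cite{AL}). Such a forest is hyperfinite.
\item[(B)] A hyperfinite graphing has a connected spanning forest, and the trees of any such forest have at most two ends (see Section 8 of \cite{AL}). Graphings with two-ended components are hyperfinite \cite{Mi}.
\item[(C)] A graphing has a spanning forest with one-ended trees if and only if almost no component is two-ended \cite{CGMT}.
\item[(D)] Suppose that to each member of a non-null set of vertices or edges a finite subset of its component is assigned. Then on some non-null subset these finite sets are pairwise disjoint. (Bound their radius, and use a countable Borel coloring of a power of $G$ \cite{KST}.)
\end{enumerate}

All our results will follow from one criterion. Let $y(a,b)\in[0,1]$ be weights on the oriented edges of $G$ such that
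\begin{equation}\label{cut}
\sum_{a\in A,\ b\notin A}y(a,b)\geq 1\qquad\text{for every finite nonempty }A\subset X.
\end{equation}
Write $y^-(v)$ and $y^+(v)$ for the total weight entering and leaving $v$. Let $y_{\min}(v)$ be the least weight of an oriented edge that starts or ends at $v$, and put $s(v)=\min\{1,2y_{\min}(v)\}$.

\begin{theorem}\label{criterion}
Let $G$ be a graphing with no two-ended components, and let $y$ satisfy \eqref{cut}. Suppose that $f:X\to\N$ and a constant $c>0$ satisfy
\begin{equation}\label{load}
y^-(v)-s(v)+2c\bigl(y^-(v)+y^+(v)\bigr)\leq f(v)-2\qquad\text{for every }v.
\end{equation}
Then $G$ has a spanning forest $T$ with one-ended trees and $\deg_T\leq f$. If $G$ is hyperfinite, then $T$ can be chosen to be connected.
\end{theorem}

Fix $G,y,f,c$ as in Theorem \ref{criterion}. Let $\calf$ be the set of spanning forests of $G$ whose trees have one or two ends, with the metric $\rho(F,F')=\nu(F\triangle F')$. This space is separable. It is also complete: a Cauchy sequence has a subsequence that converges on almost every edge, the limit has measure 1 and has neither cycles nor finite components, and (A) applies. For $F\in\calf$ let
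$$\ex_F(v)=\max\{\deg_F(v)-f(v),0\},\qquad \delta(F)=\int\ex_F\,d\mu .$$
The function $\delta$ is continuous, so $\calf_0:=\{F\in\calf:\delta(F)=0\}$ is closed.

The {\it spine} $\Sigma(F)$ is the union of the biinfinite paths of $F$. A vertex $w$ outside of the spine has a {\it parent} $\hat w$, namely its neighbor in the direction of the spine, or of the unique end of its tree. The edge $w\hat w$ cuts off a finite subtree, with vertex set $D(w)$, which we call the {\it finite side} of this edge. An {\it exchange} deletes an edge outside of the spine and adds a different edge of $G$ that has exactly one endpoint in its finite side. It moves a finite subtree to a new place, so it creates no cycle or finite tree, and it does not change the spine.

For an edge $g$ of $G\setminus F$, let $Z(g)$ be the set of edges $w\hat w$ such that $D(w)$ contains exactly one endpoint of $g$. A vertex {\it lies on} $Z(g)$ if it is an endpoint of one of these edges. We define a cost $\phi=\phi_F:X\to\{0,1,\ldots,\infty\}$ by induction on its value. Declare $\phi(v)\leq n$ if $\deg_F(v)<f(v)$, or if $v$ lies on $Z(ab)$ for an edge $ab$ with $\phi(a)+\phi(b)<n$. Thus
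\begin{equation}\label{recursion}
\phi(v)\leq 1+\phi(a)+\phi(b)\qquad\text{whenever $v$ lies on } Z(ab).
\end{equation}
If $0<\phi(v)<\infty$, fix an edge $g_v=a_vb_v$ that gives equality in \eqref{recursion}, and an edge $e_v\in Z(g_v)$ incident to $v$. Choose the names so that $a_v$ is in the finite side of $e_v$. Let $V(v)=\{v\}\cup V(a_v)\cup V(b_v)$, with $V(v)=\emptyset$ when $\phi(v)=0$. The {\it relief} of $v$ adds the edges $g_z$ and deletes the edges $e_z$, for all $z\in V(v)$.

\begin{lemma}\label{relief}
Let $F\in\calf$, $\bar f=\max\{f,\deg_F\}$ and $\phi(v)<\infty$. The relief of $v$ can be carried out by at most $\phi(v)$ successive exchanges. After it every vertex $u$ has degree at most $\bar f(u)$, and $v$ has degree at most $\bar f(v)-1$.

Moreover, the relief has a finite {\it support}, which contains $v$ and the endpoints of all changed edges, with the following property. If the vertices of a set have pairwise disjoint supports, then performing all their reliefs gives a member of $\calf$ with spine $\Sigma(F)$.
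\end{lemma}

\begin{proof}
We use induction on $\phi(v)$, the case $\phi(v)=0$ being trivial. Write $g_v=ab$ and $e_v=w\hat w$, with $a\in D(w)$ and $b\notin D(w)$. Note that $v\notin\{a,b\}$, since $a$ and $b$ have smaller cost.

Let $z\in V(a)\cup V(b)$. Then $1+\phi(a_z)+\phi(b_z)=\phi(z)<\phi(v)$, so by \eqref{recursion} the vertex $v$ does not lie on $Z(g_z)$. In particular $e_v\notin Z(g_z)$, that is, $D(w)$ contains both endpoints of $g_z$ or neither. In the first case all edges of $Z(g_z)$ are inside $D(w)$, and in the second case none of them meets $D(w)$. So $z$, $g_z$ and $e_z$ are all on the same side of the boundary of $D(w)$. Following the recursive definition of $V(a)$ and $V(b)$, we see that the relief of $a$ only changes edges inside $D(w)$, and the relief of $b$ only changes edges disjoint from $D(w)$.

Perform the exchanges for $b$ first. After them $D(w)$ spans the same tree as before, and is still attached by $e_v$ alone. Hence the exchanges for $a$ can be performed next, and they turn this tree into another spanning tree of $D(w)$. Now all degrees are bounded by $\bar f$, and $a$ and $b$ each have room for one more edge. Finally exchange $e_v$ for $ab$, which lowers the degree of $v$. We have used at most $\phi(a)+\phi(b)+1=\phi(v)$ exchanges.

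For the second assertion let $M$ be the union of the finite sides, in $F$, of the edges $e_z$, $z\in V(v)$. Every changed edge meets $M$. The edges of $F$ that meet $M$ are the $|M|$ edges $u\hat u$, $u\in M$, so exactly $|M|$ edges meet $M$ after the relief as well. The new forest has no finite tree, and therefore each component that it induces on $M$ is joined to the complement of $M$ by exactly one edge. Define the support as $\{v\}\cup M$ together with all $G$-neighbors of $M$. When supports are disjoint, the simultaneous reliefs delete the sets $M$ from $F$, which leaves all ends and the spine in place, and then attach finite trees by single edges to the remaining vertices. This proves the claim.
\end{proof}

The next lemma is the only place where \eqref{cut} and \eqref{load} are used.

\begin{lemma}\label{moment}
There are $p>1$ and $0<C<\infty$ such that every $F\in\calf$ satisfies
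$$\int \phi_F^{\,p}\,(c+\ex_F)\,d\mu\leq C.$$
In particular, $\phi_F$ is finite almost everywhere.
\end{lemma}

\begin{proof}
Choose $p>1$ with $2^{p-1}<1+c$. Since $(\alpha+\beta)^p\leq 2^{p-1}(\alpha^p+\beta^p)$, there is a $C_0$ such that
\begin{equation}\label{power}
(1+\alpha+\beta)^p\leq(1+c)(\alpha^p+\beta^p)+C_0\qquad\text{for all }\alpha,\beta\geq 0.
\end{equation}
Fix $K<\infty$, and put $\theta=\min\{\phi,K\}$, $\psi=\theta^p$ and $\Sigma=\Sigma(F)$. Inequality \eqref{recursion} remains true with $\theta$ in place of $\phi$.

For $t\geq 0$ let $S_t=\{\theta>t\}$. If $w\notin\Sigma\cup S_t$ and $\hat w\in S_t$, call the component of $w$ in $F\setminus S_t$ a {\it $t$-block}. It is contained in $D(w)$, so it is finite and disjoint from $\Sigma$, and different vertices $w$ give different blocks. A vertex of the spine has $\deg_F-2$ children, and any other vertex has $\deg_F-1$. Count the children of the vertices of $S_t$, and subtract those that are themselves in $S_t$. By the MTP, the vertices $w$ that define $t$-blocks have measure
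\begin{equation}\label{blocks}
\int_{S_t}(\deg_F-2)\,d\mu+\mu\{v\in S_t\setminus\Sigma:\ \hat v\notin S_t\}.
\end{equation}

Suppose that the oriented edge $(a,b)$ leaves the $t$-block of $w$. We claim that
\begin{equation}\label{window}
\theta(a)\leq t<1+\theta(a)+\theta(b).
\end{equation}
The first inequality is clear. If $ab\in F$, then $b\in S_t$, which gives the second. Otherwise it is enough to find a vertex of $S_t$ on $Z(ab)$. If $b\notin D(w)$, then $\hat w$ is such a vertex. If $b\in D(w)$, then $Z(ab)$ is the path from $a$ to $b$ in $F$, and this path meets $S_t$ because it leaves the block.

Let $\lambda(a,b)$ be the integral of $pt^{p-1}$ over the set of those $t$ for which $(a,b)$ leaves a $t$-block. By \eqref{cut}, the edges that leave a block have total weight at least 1. Hence, integrating \eqref{blocks} against $pt^{p-1}dt$ and using the MTP, we get
\begin{equation}\label{integrated}
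\int\psi\,(\deg_F-2)\,d\mu+\int_{X\setminus\Sigma}\bigl(\psi(v)-\psi(\hat v)\bigr)_+\,d\mu(v)\leq\int\sum_b y(a,b)\lambda(a,b)\,d\mu(a).
\end{equation}
By \eqref{window} and \eqref{power}, every oriented edge satisfies
\begin{equation}\label{general}
\lambda(a,b)\leq\psi(b)+c\bigl(\psi(a)+\psi(b)\bigr)+C_0.
\end{equation}

On the edges of $F$ one can do better than \eqref{general}. If $v\in\Sigma$, then the two spine edges oriented towards $v$ have $\lambda=0$. Taking their weights into account, this saves at least $s(v)\psi(v)$. If $v\notin\Sigma$, then both orientations $(a,b)$ of $v\hat v$ satisfy
$$\lambda(a,b)\leq\bigl(\psi(b)-\psi(a)\bigr)_+=\psi(b)-\min\{\psi(v),\psi(\hat v)\}.$$
This saves at least $s(v)\min\{\psi(v),\psi(\hat v)\}$. Together with the term $(\psi(v)-\psi(\hat v))_+$ on the left of \eqref{integrated}, the gain is again at least $s(v)\psi(v)$, because $s(v)\leq 1$. No oriented edge has been used twice. So with $C=C_0\int y^+d\mu$, the MTP gives
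$$\int\psi\,(\deg_F-2+s)\,d\mu\leq\int\psi\,\bigl(y^-+c(y^-+y^+)\bigr)\,d\mu+C\leq\int\psi\,(f-2+s-c)\,d\mu+C.$$
The last step uses \eqref{load} and $y^+\geq 1$. Wherever $\psi>0$ we have $\deg_F\geq f$, so these integrals are finite, and $\int\psi\,(c+\ex_F)\,d\mu\leq C$. Let $K\to\infty$.
\end{proof}

Now we can show that a forest which nearly satisfies the degree bound is close to one that satisfies it. If $\Sigma$ is a union of biinfinite paths, let $\calf(\Sigma)$ and $\calf_0(\Sigma)$ consist of the members of $\calf$ and $\calf_0$ that contain $\Sigma$. These are closed sets.

\begin{lemma}\label{repair}
There are $\gamma>0$ and $C_1<\infty$ such that for every $F\in\calf$ there is an $F'\in\calf_0(\Sigma(F))$ with $\rho(F,F')\leq C_1\delta(F)^\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma=1-1/p$, $C_1=2C^{1/p}/\gamma$ and $\Psi=C_1\delta^\gamma$. This is a nonnegative continuous function on the complete space $\calf(\Sigma(F))$. By Ekeland's variational principle \cite{E}, there is an $F'$ in this space with $\rho(F,F')\leq\Psi(F)-\Psi(F')$ and
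\begin{equation}\label{ekeland}
\rho(F',F'')>\Psi(F')-\Psi(F'')\qquad\text{for every other }F''\in\calf(\Sigma(F)).
\end{equation}
Suppose that $\delta':=\delta(F')>0$, and let $K=(C/\delta')^{1/p}$. By Lemma \ref{moment}, the set where $\ex_{F'}>0$ and $\phi_{F'}\leq K$ is non-null. By (D) it has a non-null subset $A$ with pairwise disjoint supports. Let $F''$ be the result of relieving all vertices of $A$. Lemma \ref{relief} gives $F''\in\calf(\Sigma(F))$, $\delta(F'')\leq\delta'-\mu(A)$ and $\rho(F',F'')\leq 2K\mu(A)$. By concavity,
$$\Psi(F')-\Psi(F'')\geq C_1\gamma\,(\delta')^{-1/p}\mu(A)=2K\mu(A),$$
which contradicts \eqref{ekeland}.
\end{proof}

It remains to deal with connectedness and ends. We will show that a generic element of $\calf_0$ has the required properties. Let $\kappa(F)$ be the set of edges of $G$ whose endpoints are in the same tree of $F$. Regard $F\mapsto\kappa(F)$ and $F\mapsto\Sigma(F)$ as maps to the space of all edge sets, with the metric $\rho$. Both are pointwise limits of continuous maps. For $\kappa$, take the edges whose endpoints are at distance at most $n$ in $F$; for $\Sigma$, take the edges of $F$ that have at least $n$ vertices of their tree on both sides. By Baire's theorem (24.14 in \cite{K}), the restriction of either map to a closed subset of $\calf$ is continuous at a comeager set of points of that subset. The next two lemmas show that forests without the required properties are points of discontinuity.

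\begin{lemma}\label{join}
Let $F\in\calf_0$.
\begin{enumerate}
\item Suppose that $G$ is hyperfinite and $F$ is not connected. Let $\Sigma_0\subset F$ consist of at most one biinfinite path in each component of $G$. Then the restriction of $\kappa$ to $\calf_0(\Sigma_0)$ is discontinuous at $F$.
\item Suppose that a non-null set of edges of $G$ join a two-ended tree of $F$ to another tree of $F$. Then the restriction of $\kappa$ or of $\Sigma(\cdot)$ to $\calf_0$ is discontinuous at $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge of $G$ {\it eligible} if it joins two different trees of $F$; in part 2 require also that at least one of these trees is two-ended. Since $\phi$ is finite, there is a least $n$ such that a non-null set $I$ of eligible edges $ab$ have $\phi(a)+\phi(b)=n$. We may assume that no eligible edge has a smaller sum. Then for $ab\in I$, none of the edges added by the reliefs of $a$ and $b$ is eligible. A vertex $z$ is always in the tree of an endpoint of $g_z$. So in part 1 the relief of $a$ only changes edges with both endpoints in the tree of $a$. The same holds in part 2 if this tree is two-ended. If it is one-ended, then the relief only changes edges with both endpoints in one-ended trees.

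Suppose first that we are in part 1, or that in part 2 a non-null set of edges of $I$ join two two-ended trees; in the latter case discard the other edges of $I$. For an endpoint $a$ of an edge of $I$, let $K_a$ be the smallest subtree of $F$ that contains $a$ and the endpoints of all edges changed by its relief. The relief preserves the vertex set of the tree of $a$, so it replaces $K_a$ by another tree on the same vertices. By (D) we may assume that the sets $K_a\cup K_b$, $ab\in I$, are pairwise disjoint.

Let $\eps>0$. Since $F$ is hyperfinite, also after the $K_a$ are contracted, we can partition it into finite subtrees, called {\it cells}, such that each $K_a$ is contained in a cell and
$$\eta:=\int|\text{cell of }v|^{-1}d\mu(v)<\eps .$$
Contract the cells in $F\cup I$, keeping one edge from each class of parallel edges. With a renormalized measure this is a graphing, and its components have the same number of ends as those of $F\cup I$.

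Let $Q$ be any spanning forest of the contracted graphing whose trees have one or two ends. Relieve both endpoints of every edge in $Q\cap I$, and let $F_Q$ consist of $Q$ and the resulting spanning trees of the cells. Then $F_Q\in\calf_0$, and its trees correspond to those of $Q$ and have the same number of ends. By (A), the edges between cells have measure $\eta$ both in $F$ and in $F_Q$. Each edge of $Q\cap I$ causes at most $2n$ changes within cells. Therefore
$$\rho(F,F_Q)\leq(2n+2)\eps .$$

In part 1, let $Q$ be connected. The image of $\Sigma_0$ consists of at most one biinfinite path per component. In a component that has such a path, get $Q$ by joining every vertex outside of the path to a neighbor that is closer to it; elsewhere use (B). Reliefs do not delete spine edges, so $F_Q\in\calf_0(\Sigma_0)$. The set $\kappa(F_Q)\setminus\kappa(F)$ contains $I$, which does not depend on $\eps$. This proves part 1.

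In part 2, let $Q$ be connected on the two-ended components, using (B), and let it have one-ended trees on the other components, using (C). If a non-null part of $I$ lies in two-ended components of $F\cup I$, then this part is in $\kappa(F_Q)\setminus\kappa(F)$. Otherwise the spines of the trees that meet $I$ are in $\Sigma(F)\setminus\Sigma(F_Q)$. Either way we get a non-null set that does not depend on $\eps$.

The remaining case is that, in part 2, every edge $ab\in I$ has $a$ in a two-ended tree and $b$ in a one-ended tree. By (D) we may assume that supports belonging to different edges of $I$ are disjoint. Let $Y$ be the union of the two-ended trees that meet $I$. By the MTP each of them meets infinitely many edges of $I$. So by the marker lemma (Lemma 6.7 of \cite{KM}) there is an $I'\subset I$ with $\nu(I')<\eps$ that still meets all of them.

Relieve the endpoints of the edges in $I'$. This is possible, because the reliefs in two-ended trees and those in one-ended trees act on disjoint parts of $F$. Project the endpoints $a$ to the spine of the new forest, and keep one edge of $I'$ for each point of the image. By the MTP the image is unbounded in both directions on each biinfinite path in $Y$. Add the edges that were kept, and delete one spine edge between any two consecutive points of the image. Now $Y$ has fallen into finite trees, each attached to a one-ended tree by a single edge. The resulting forest is in $\calf_0$, it is within distance $(2n+2)\eps$ of $F$, and its spine is disjoint from $Y$.
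\end{proof}

For a two-ended spanning tree we use the observation from \cite{T} that in a one-ended graph its spine is spanned by arbitrarily long edges.

\begin{lemma}\label{bypass}
Suppose that $G$ is hyperfinite, $F\in\calf_0$ is connected, and $\Sigma(F)$ is non-null. Then the restriction of $\Sigma(\cdot)$ to $\calf_0$ is discontinuous at $F$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(F)$. By (B) and our standing assumption, the components of $G$ are one-ended. Consider those that meet $\Sigma$. For an edge $g$ of $G\setminus F$ in such a component, let $J(g)$ be the part of $\Sigma$ contained in the cycle of $F\cup\{g\}$. If it is nonempty, it is an interval of the spine.

Fix $L\geq 1$. Deleting an edge $e\in\Sigma$ splits its tree into two infinite parts, and by one-endedness infinitely many edges of $G$ join these parts. Only finitely many of them have $J(g)$ of length less than $L$, because the trees hanging from the spine are finite. Hence the intervals $J(g)$ of length at least $L$ cover $\Sigma$. Choose $L'$ so that those of length between $L$ and $L'$ cover a set of edges of measure at least $\nu(\Sigma)/2$. Select a maximal vertex-disjoint family of these intervals greedily, in decreasing order of length. Every one of the intervals meets a selected one that is at least as long. So by the MTP the union $U$ of the selected intervals has $\nu(U)\geq\nu(\Sigma)/6$.

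For each selected interval, add to $F$ an edge $g$ that defines it, and delete one edge of the interval. The corresponding cycles are disjoint, so we get a connected forest $F^*\in\calf$. Its spine $\Sigma^*$ goes around each of these cycles the other way, and so it has no edge in $U$. The added edges have measure at most $1/L$, whence $\rho(F,F^*)\leq 2/L$ and $\delta(F^*)\leq 2/L$.

By Lemma \ref{repair}, some element of $\calf_0(\Sigma^*)$ is within distance $C_1(2/L)^\gamma$ of $F^*$. The points of continuity of $\kappa$ on $\calf_0(\Sigma^*)$ are dense, and by part 1 of Lemma \ref{join} they are connected. So there is a connected $F'\in\calf_0(\Sigma^*)$ with
$$\rho(F,F')\leq 3/L+C_1(2/L)^\gamma .$$
A tree with at most two ends contains at most one biinfinite path. Therefore $\Sigma(F')$ agrees with $\Sigma^*$ in the components that meet $\Sigma$, and $\nu(\Sigma\setminus\Sigma(F'))\geq\nu(\Sigma)/6$. Let $L\to\infty$.
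\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
There is an invariant set of maximal measure on which $G$ is hyperfinite. Treating it and its complement separately, we may assume that $G$ is either hyperfinite, or not hyperfinite on any non-null invariant set. By (B) in the first case and (C) in the second, $\calf$ is nonempty. By Lemma \ref{repair}, so is $\calf_0$. Let $T\in\calf_0$ be a point where the restrictions of both $\kappa$ and $\Sigma(\cdot)$ to $\calf_0$ are continuous.

In the first case $T$ is connected, by part 1 of Lemma \ref{join} with $\Sigma_0=\emptyset$, and its spine is null by Lemma \ref{bypass}. In the second case a two-ended tree of $T$ cannot span a component of $G$, by (A), so it is adjacent to another tree. By part 2 of Lemma \ref{join}, there are no such trees. In both cases all trees of $T$ are one-ended.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
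Let $d$ be a bound on the degrees. Apply Theorem \ref{criterion} to the graphing of $G$ with iid labels, with $y\equiv 1/k$ and $c=1/(4d)$. Then \eqref{cut} holds by assumption. If $k\geq 2$, then $s\equiv 2/k$, and the left side of \eqref{load} is
$$\frac{\deg_G(v)-2+4c\deg_G(v)}{k}\leq\frac{\deg_G(v)-1}{k}.$$
So we may take $f(v)=\lceil(\deg_G(v)-1)/k\rceil+2$. If $k=1$, then every subgraph satisfies the required bound, and we may take $f\equiv d+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transitive}]
The conditions are necessary by (C), applied to the graph marked with the forest, and by Theorem 5.3 of \cite{BLPS}. For sufficiency let $d$ be the degree. By Theorem \ref{main} it is enough to check that $|\partial A|\geq d$ for every finite nonempty $A$, where $\partial A$ is the set of edges that leave $A$. We recall Mader's argument \cite{Ma}. Among the sets that minimize $|\partial A|$ take a smallest one. If its image $A'$ under an automorphism meets $A$, then $|\partial(A\cap A')|+|\partial(A\cup A')|\leq 2|\partial A|$, and so $A'=A$. Hence every vertex of $A$ sends the same number $j\geq 1$ of edges out of $A$, and $j\geq d-|A|+1$. It follows that $|\partial A|=j|A|\geq j+|A|-1\geq d$.
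\end{proof}

\begin{proof}[Proof of Theorem \ref{plustwo}]
Pass to the graphing of $G$ with iid labels. By hyperfiniteness there are coarser and coarser partitions $\mathcal P_n$ of the components into finite sets, such that every finite subset of a component is eventually contained in one class. For each class of $\mathcal P_n$ choose a map $q$ that sends every vertex of the class to a neighbor in $G$, has no periodic points, and takes each value at most $\Delta-1$ times. Such a map exists: orient a spanning tree of maximum degree at most $\Delta$ towards one of its ends, and restrict to the class. There are finitely many candidates for each class, so the choice can be made Borel.

Let $y_n$ be the indicator of the oriented edges $(v,q(v))$. Then $y_n^+\equiv 1$. For each fixed $A$ and $v$, \eqref{cut} and $y_n^-(v)\leq\Delta-1$ hold for all large $n$. By weak compactness in $L^2$ and Mazur's lemma, some convex combinations of the tails of $(y_n)$ converge almost everywhere. Their limit $y$ satisfies \eqref{cut}, $y^+\equiv 1$ and $y^-\leq\Delta-1$. So \eqref{load} holds with $f\equiv\Delta+2$ and $c=1/(2\Delta)$, and Theorem \ref{criterion} applies.
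\end{proof}

\begin{thebibliography}{CGMT}

\bibitem[AL]{AL} D. Aldous and R. Lyons, Processes on unimodular random networks, {\it Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem[BLPS]{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Group-invariant percolation on graphs, {\it Geom. Funct. Anal.} 9 (1999), 29--66.

\bibitem[BGJT]{BGJT} M. Bowen, A. Gir\~ao, H. Jard\'on-S\'anchez and G. Terlov, Measurable one-ended spanning trees, arXiv:2509.15000.

\bibitem[BPZ]{BPZ} M. Bowen, A. Poulin and J. Zomback, One-ended spanning trees and definable combinatorics, arXiv:2210.14300.

\bibitem[CGMT]{CGMT} C. T. Conley, D. Gaboriau, A. S. Marks and R. D. Tucker-Drob, One-ended spanning subforests and treeability of groups, arXiv:2104.07431.

\bibitem[CS]{CS} A. Czumaj and W.-B. Strothmann, Bounded degree spanning trees, in {\it Algorithms -- ESA '97}, Lecture Notes in Comput. Sci. 1284, Springer, 1997, 104--117.

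\bibitem[E]{E} I. Ekeland, On the variational principle, {\it J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem[FR]{FR} M. F\"urer and B. Raghavachari, Approximating the minimum-degree Steiner tree to within one of optimal, {\it J. Algorithms} 17 (1994), 409--423.

\bibitem[G]{G} A. Georgakopoulos, Asymptotic connectivity, hamiltonicity and toughness, arXiv:2610.09992.

\bibitem[H]{H} M. Hasanvand, Spanning trees and spanning closed walks with small degrees, arXiv:1702.06203.

\bibitem[K]{K} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KM]{KM} A. S. Kechris and B. D. Miller, {\it Topics in Orbit Equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem[KST]{KST} A. S. Kechris, S. Solecki and S. Todorcevic, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1--44.

\bibitem[LN]{LN} R. Lyons and F. Nazarov, Perfect matchings as IID factors on non-amenable groups, {\it European J. Combin.} 32 (2011), 1115--1125.

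\bibitem[Ma]{Ma} W. Mader, Minimale $n$-fach kantenzusammenh\"angende Graphen, {\it Math. Ann.} 191 (1971), 21--28.

\bibitem[Mi]{Mi} B. D. Miller, Ends of graphed equivalence relations, I, {\it Israel J. Math.} 169 (2009), 375--392.

\bibitem[T]{T} \'A. Tim\'ar, One-ended spanning trees in amenable unimodular graphs, {\it Electron. Commun. Probab.} 24 (2019), paper no. 72; arXiv:1805.10690.

\bibitem[W]{W} S. Win, On a connection between the existence of $k$-trees and the toughness of a graph, {\it Graphs Combin.} 5 (1989), 201--205.

\end{thebibliography}

\end{document}
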